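# Adapting to the margin at no cost: Gibbs posteriors and VC classes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Catoni showed that a Gibbs posterior with a data-driven temperature adapts to the Mammen–Tsybakov margin assumption, up to a power of $\log(\log N/\epsilon)$. We give a temperature rule with no tuning parameter that attains the minimax order, for all sample sizes and confidence levels. We then replace Catoni's prior-based dimension by the VC dimension and determine the minimax rate for a general distribution of the margin. One parameter-free majority vote attains this rate. The result contains the known optimal rates for noiseless labels and for Tsybakov noise, and gives the sharp rate under Massart noise at every noise level. All upper bounds hold for independent, non-identically distributed data.

## 1. Known and new results

The pairs $(X_i,Y_i)$, $i\le N$, are independent with laws $P_i$. A classifier $g$ has empirical and expected error rates
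$$r(g)=\frac1N\sum_i \mathbf 1\{g(X_i)\ne Y_i\},\qquad R(g)=\frac1N\sum_iP_i\{g(X)\ne Y\}.$$
Throughout, $\epsilon\in(0,1)$ and $t=\log(3/\epsilon)$. The symbols $C,C_1,C_2,c_0,c_1$ denote positive universal constants, and $C$ may change from line to line. The relations $\asymp$ and $\gtrsim$ hide universal constants. Measurability is assumed.

### 1.1 Gibbs posteriors

Let $(f_\theta)_{\theta\in\Theta}$ be classifiers and $\pi$ a prior on $\Theta$. Put
$$\mathcal E=R-\inf_\Theta R,\qquad \rho_\lambda\propto e^{-\lambda r}\pi,\qquad \pi_\beta\propto e^{-\beta R}\pi .$$
Let $\hat V(\theta,\theta')$ be the fraction of the sample on which exactly one of $f_\theta,f_{\theta'}$ errs, and let $V=\mathbb E\hat V$. Then $V$ is a pseudo-metric and $|R(\theta)-R(\theta')|\le V(\theta,\theta')$. The margin assumption in [1] implies
$$\mathcal E(\theta)\ge c\,V(\theta,\theta^*)^\kappa\quad\text{for all }\theta,\tag{M}$$
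where $\theta^*$ minimizes $R$, $c>0$ and $\kappa\ge1$.

**Known results.** The main adaptivity theorem of Catoni [1] also assumes that $R$ does not depend on $N$ and that $\beta\pi_\beta(\mathcal E)\to d$ as $\beta\to\infty$. It selects a Gibbs posterior by a rule that depends on $\epsilon$. For $N$ large enough, with probability $1-\epsilon$, the excess risk is at most
$$C\,c^{-\frac1{2\kappa-1}}\Big[1+\frac Cd\log\frac{\log N}\epsilon\Big]^{\frac{2\kappa}{2\kappa-1}}\Big(\frac dN\Big)^{\frac\kappa{2\kappa-1}}.$$
To my knowledge, the best order known since is
$$c^{-\frac1{2\kappa-1}}\Big(\frac{d+\log\log N+t}N\Big)^{\frac\kappa{2\kappa-1}}.$$
It follows from the pairwise selection scheme of [2, Chapter 2] or, for i.i.d. data, from hold-out [4]. The $\log\log N$ comes from a union bound over temperatures. The adaptive methods of [5, 6] use a non-localized complexity, of order $d\log N$ here. The localized bounds of [7] concern the square loss, where a good temperature is known in advance.

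**The new rule.** Let $\Lambda=\{1,2,4,\dots\}\cap[1,N]$. For $\lambda,\mu\in\Lambda$, put
$$x=\mathrm{KL}(\rho_\lambda,\pi)-\mathrm{KL}(\rho_\mu,\pi),\qquad v=\rho_\lambda\otimes\rho_\mu(\hat V),$$
$$\Phi(\lambda,\mu)=\rho_\lambda(r)-\rho_\mu(r)+\operatorname{sign}(x)\Big(5\sqrt{\frac{v|x|}N}+\frac{8|x|}N\Big).$$
Choose $\hat\lambda\in\arg\min_{\lambda\in\Lambda}\max_{\mu\in\Lambda}\Phi(\lambda,\mu)$. This uses only the data and the prior.

**Theorem 1.** Let $\Gamma(\beta)=\log\pi_\beta\otimes\pi_\beta\big(e^{2048\beta^2V/N}\big)$. For every prior, all laws $P_i$ and every $\epsilon$, with probability at least $1-\epsilon$,
$$\rho_{\hat\lambda}(\mathcal E)\le\min_{\beta\in\Lambda,\ \beta\le N/64}\Big\{3\pi_{\beta/2}(\mathcal E)+5\,\frac{\Gamma(\beta)+t}\beta\Big\}.$$

**Corollary 2.** Assume (M), and that $\beta\pi_\beta(\mathcal E)\le d$ for all $\beta>0$. For all $N$ and $\epsilon$, with probability at least $1-\epsilon$,
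$$\rho_{\hat\lambda}(\mathcal E)\le37\,c^{-\frac1{2\kappa-1}}\Big(\frac{4096\,(d+t)}N\Big)^{\frac\kappa{2\kappa-1}}.$$
Under Catoni's asymptotic hypotheses, the same bound holds with $d+1$ in place of $d$ for all $N\ge N_1$, where $N_1$ does not depend on $\epsilon$.

Thus the $\log\log N$ disappears, the confidence exponent of [1] is halved, and one estimator serves all $\epsilon$. The order is optimal jointly in $c,\kappa,d,N,\epsilon$ in the range where it lies between the fast and slow rates. This holds even against estimators that know these parameters (Section 5.3).

### 1.2 VC classes

Now let the labels be $\pm1$, and let $H$ have VC dimension at most $d$, where $d\ge1$ is an integer. Put $\eta_i(x)=\mathbb E[Y_i\mid X_i=x]$. The Bayes risk is $R^*=\frac1{2N}\sum_i\mathbb E(1-|\eta_i(X_i)|)$.

A *profile* is a nondecreasing function $F:(0,\infty)\to[0,1]$. The data *have profile $F$* if
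$$\frac1N\sum_i\mathbb P\big(|\eta_i(X_i)|\le\tanh u\big)\le F(u)\qquad\text{for all }u>0.$$

**Known results.** The following hold for i.i.d. data. The first three assume that $H$ contains a Bayes rule.

- Without noise, the optimal rate is $(d+t)/N$ (Hanneke [9]), and bagging attains it (Larsen [10]).
- Under Tsybakov noise, that is, for power-law profiles, Hanneke, Wang and Xu [11] recently found the optimal rate. They showed that empirical risk minimization (ERM) attains it.
- Under Massart noise $|\eta|\ge h$, Massart and Nédélec [8] proved the upper bound $\frac d{Nh}(1+\log\frac{Nh^2}d)$ in expectation. Their logarithmic lower bound carries a factor $1-h$, so it does not match when the noise is small.
- With no noise assumption, Mathiasen, Qian and Zhivotovskiy [12] obtained the optimal excess risk $\sqrt{(d+t)\inf_HR/N}+(d+t)/N$.

Define
$$L(u)=\log_+\frac{N(u\wedge1)^2F(u)}d,\qquad \Psi_0=\inf_{0<s\le1}\Big\{sF(s)+\frac{d+t}{Ns}\Big\},$$
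$$\Psi=\Psi_0+\frac dN\int_0^\infty\frac{L(u)}{u^2}\,du .$$

Let $N\ge4$ and $k=\lfloor N/4\rfloor$. For each $k$-subset $T$ of $[N]$, let $h_T\in H$ be any ERM computed from the observations in $T$ alone. Let $\hat f$ be the majority vote of all the $h_T$, with ties broken arbitrarily.

**Theorem 3.** If the data have profile $F$, then for every $\epsilon$, with probability at least $1-\epsilon$,
$$R(\hat f)-R^*\le C\big(\inf_HR-R^*+\Psi\big).$$

Call $F$ *regular* if $F(2u)^2\ge F(u)F(4u)$ for $u=1,2,4,\dots$. This imposes no shape on $F$ over $(0,1)$. The noiseless, Massart and Tsybakov profiles are regular.

**Theorem 4.** For every $d$ there is a class $H_d$ of VC dimension $d$ with the following property. Let $F$ be regular, $\epsilon\le1/48$ and $N\ge d+t$. For every learner $\hat g$, possibly randomized and improper, there is an i.i.d. law with profile $F$ and a Bayes rule in $H_d$ such that
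$$\mathbb P\big(R(\hat g)-R^*\ge c_1\Psi\big)\ge\epsilon .$$
For an arbitrary profile, the same holds with $\Psi$ divided by $1+\log\log(eN/d)$.

**Corollary 5.** Suppose that $H$ contains a Bayes rule, whose label is flipped with conditional probability at most $q\in[0,1/2)$. Put $h=1-2q$, and let $Nh^2\ge d+t$ and $\epsilon\le1/48$. The minimax excess risk at confidence $1-\epsilon$, in the worst case over classes of VC dimension $d$, is of order
$$\frac1{Nh}\Big(d+t+d\,\frac{\log(Nh^2/d)}{\log(1/q)}\Big).$$

For example, fix $\epsilon$ and take $q=(d/N)^{1/2}$. The rate is then $d/N$, whereas [8, 11] give $(d/N)\log(N/d)$ and [12] gives $(d/N)^{3/4}$. For $q=e^{-\sqrt{\log(N/d)}}$ the rate is $(d/N)\sqrt{\log(N/d)}$, which improves both the upper and the lower bounds quoted above.

Theorem 3 has a constant in front of the approximation error, so it does not contain the agnostic bound of [12]. No computational efficiency is claimed.

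### 1.3 Sources of the methods

Relative and localized PAC-Bayesian inequalities are due to Catoni and Audibert [1–3]. Minimizing the largest value of an antisymmetric comparison is the principle of $\rho$-estimation [15]. The new point in Theorem 1 is to penalize a *difference* of entropies.

Section 3 adapts the half-sample argument of [12] and the two-martingale argument of [14]. Leave-one-out bounds for bagging without noise appear in [13]. Slicing by noise level, as in Section 4, is used in [11].

## 2. Proofs of Theorem 1 and Corollary 2

We use the variational inequality $\rho(g)\le\mathrm{KL}(\rho,\nu)+\log\nu(e^g)$.

The bound in Theorem 1 is deterministic, so we may fix $\beta\in\Lambda$ with $\beta\le N/64$. Put
$$\gamma_j=2^{j+5}\beta\quad(j\ge0),\qquad W=\Gamma(\beta)+t\ge1,\qquad K(\rho)=\mathrm{KL}(\rho,\pi_\beta).$$

**The good event.** Write $r'=r(\theta)-r(\theta')$ and $R'=\mathbb Er'$. We have $e^{z-z^2}\le1+z$ for $z\ge-1/2$, and $e^z\le1+2z$ on $[0,1]$. By independence, for $0<\gamma\le N/2$,
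$$\mathbb E\,e^{\gamma(R'-r')-\gamma^2\hat V/N}\le1,\qquad \mathbb E\,e^{\gamma^2\hat V/N}\le e^{2\gamma^2V/N}.$$
Integrate against $\pi_\beta\otimes\pi_\beta$, then apply Markov's inequality and the variational inequality. Outside an event of probability at most $e^{-t}(1+\sum_{j\ge0}e^{-j})\le\epsilon$, the following hold for all $\rho,\rho'$, with $S=K(\rho)+K(\rho')$ and $v=\rho\otimes\rho'(\hat V)$:
$$(\rho-\rho')(R-r)\le\frac{\gamma_jv}N+\frac{S+t+j}{\gamma_j}\qquad\text{whenever }\gamma_j\le N/2,\tag1$$
$$\gamma_0^2v/N\le S+W.\tag2$$
Taking $j=0$ in (1) and using (2) gives
$$(\rho-\rho')(R-r)\le\frac{S+W}{16\beta}.\tag3$$
We work on this event.

**Step 1: $\rho_\beta$ is good.** Put $K_*=K(\rho_\beta)$. By (3),
$$K_*\le\mathrm{KL}(\rho_\beta,\pi_\beta)+\mathrm{KL}(\pi_\beta,\rho_\beta)=\beta(\rho_\beta-\pi_\beta)(R-r)\le\frac{K_*+W}{16}.$$
Hence $K_*\le W/15$. By Jensen's inequality,
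$$\log\pi_\beta(e^{\beta\mathcal E/2})=-\log\pi_{\beta/2}(e^{-\beta\mathcal E/2})\le\tfrac\beta2\pi_{\beta/2}(\mathcal E).\tag4$$
The variational inequality therefore gives
$$\rho_\beta(\mathcal E)\le\pi_{\beta/2}(\mathcal E)+\frac{2W}{15\beta}.\tag5$$

**Step 2: comparison with $\beta$.** Let $\lambda\in\Lambda$ and $\Delta=\Delta_\lambda=\rho_\lambda(R)-\rho_\beta(R)$. We claim that
$$\Phi(\lambda,\beta)\ge\Delta-\tfrac12\Delta_+-W/\beta.\tag6$$
Take $(\rho,\rho')=(\rho_\lambda,\rho_\beta)$, and let $x$ be the entropy difference in $\Phi(\lambda,\beta)$. Since $K(\rho)-\mathrm{KL}(\rho,\pi)-\beta\rho(R)$ does not depend on $\rho$,
$$0\le K(\rho_\lambda)=K_*+x+\beta\Delta .$$
With $y=\beta\Delta_++2W$, this gives $x\ge-y$ and $S+W\le x+y$.

Suppose first that $|x|\le y$. Then $S+W\le2y$, so (2) and (3) yield
$$\Phi(\lambda,\beta)\ge\Delta-\frac y\beta\Big(\frac18+\frac{5\sqrt2}{32}+\frac18\Big)\ge\Delta-\frac y{2\beta}.$$
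This is (6).

Suppose next that $x>y$. Then $S+W\le2x$, and (2) gives $\gamma^\circ:=\sqrt{2xN/v}\ge\gamma_0$, with $\gamma^\circ=\infty$ if $v=0$. Use (1) with the largest $\gamma_j\le\min(\gamma^\circ,N/2)$. Since $j/\gamma_j\le1/\gamma_0$,
$$(\rho_\lambda-\rho_\beta)(R-r)\le3\sqrt{\frac{2xv}N}+\frac{8x}N+\frac1{\gamma_0}.$$
The penalty in $\Phi$ is now positive, and it covers the first two terms. So $\Phi(\lambda,\beta)\ge\Delta-1/\gamma_0$, which implies (6).

**Step 3: selection.** The function $\Phi$ is antisymmetric, and $\Delta_\mu\ge-\rho_\beta(\mathcal E)$ for all $\mu$. By (6),
$$\Phi(\hat\lambda,\beta)\le\max_\mu\Phi(\hat\lambda,\mu)\le\max_\mu\Phi(\beta,\mu)\le\rho_\beta(\mathcal E)+W/\beta .$$
Applying (6) to $\hat\lambda$ gives $\Delta_{\hat\lambda}\le2\rho_\beta(\mathcal E)+4W/\beta$. Thus $\rho_{\hat\lambda}(\mathcal E)\le3\rho_\beta(\mathcal E)+4W/\beta$, and (5) proves Theorem 1. ∎

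**Proof of Corollary 2.** Put $D=d+t$, and define $u$ by $(u/c)^{1/\kappa}=Nu^2/(4096D)$. The claimed bound is $37u$, and it is trivial if $u\ge1$.

If $u<64D/N$, then $(z/c)^{1/\kappa}<z$ for all $z\ge u$. But $\mathcal E\le V(\cdot,\theta^*)\le(\mathcal E/c)^{1/\kappa}$, so $\mathcal E<u$ everywhere, and the bound holds.

Otherwise $1\le D/u\le N/64$. Choose $\beta\in\Lambda$ with $D/(2u)<\beta\le D/u$. By (M),
$$V(\theta,\theta^*)\le(u/c)^{1/\kappa}\Big(1+\frac{\mathcal E(\theta)}u\Big)\le\frac N{4096\beta}\big(u+\mathcal E(\theta)\big).$$
The triangle inequality and (4) give $\Gamma(\beta)\le\beta u+\beta\pi_{\beta/2}(\mathcal E)\le\beta u+2d$. Theorem 1 then gives the bound $5u+(16d+5t)/\beta\le37u$.

The dimension hypothesis was used only at the point
$$\beta/2>D/(4u)\ge\tfrac14c^{\frac1{2\kappa-1}}(N/4096)^{\frac\kappa{2\kappa-1}}.$$
This tends to infinity with $N$, uniformly in $\epsilon$, which proves the asymptotic statement. ∎

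## 3. From the sample points to new points

Fix $f\in H$ and functions $w_i$ with values in $[0,1]$. Put
$$I_T=\sum_{i\in T}w_i(X_i)\mathbf 1\{h_T(X_i)\ne f(X_i)\},\qquad \mathcal D=\frac1N\sum_i\int w_i\mathbf 1\{\hat f\ne f\}\,dP_i .$$
Let $\bar I$ be the average of $I_T$ over all $k$-subsets $T$.

**Proposition 6.** $\ \mathbb E\exp\big(k\mathcal D/48-\bar I-700d\big)\le1$.

*Proof.* For $U\subset[N]$ with $|U|\ge k$, let $b_U(x)$ be the fraction of $k$-subsets $T\subset U$ with $h_T(x)\ne f(x)$. Let $\phi(b)=(b-\frac14)_+$.

**A deterministic inequality.** Fix the data and a set $U$ with $2k<|U|\le3k$. Let $T$ be a uniform $k$-subset of $U$, and put $p=k/|U|\in[\frac13,\frac12]$. For $i\in U$, define
$$g_i=\mathbf 1\{h_T(X_i)\ne f(X_i)\},\qquad\alpha_i=\mathbb E_T[g_i\mid i\in T],\qquad\alpha_i'=\mathbb E_T[g_i\mid i\notin T].$$
Then $\alpha_i'=b_{U\setminus i}(X_i)$, and
$$\mathbb E_T[(p-\mathbf 1_{i\in T})g_i]=p(1-p)(\alpha_i'-\alpha_i).$$
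Let $G=\{i\in U:\alpha_i'-\alpha_i>\frac14\}$ and $n=|G|$. Summing over $G$ gives
$$\frac n{18}\le\mathbb E_T\max_B\big(p|B|-|B\cap T|\big),$$
where $B$ ranges over the sets $\{i\in G:h(X_i)\ne f(X_i)\}$, $h\in H$.

If $n\ge d$, Sauer's lemma shows that there are at most $(en/d)^d$ such sets. Each $|B\cap T|$ is hypergeometric with $|B|\le n$ draws. By Hoeffding [18], its centered moment generating function at $z$ is at most $e^{z^2n/8}$. Hence
$$n/18\le\sqrt{(n/2)\,d\log(en/d)}.$$
This says $n/d\le162\log(en/d)$, so $n\le1400d$ in all cases.

For $i\notin G$ we have $\phi(\alpha_i')\le\alpha_i$. Also $\mathbb E_TI_T=p\sum_{i\in U}w_i(X_i)\alpha_i$. Therefore
$$\frac1{|U|}\sum_{i\in U}w_i(X_i)\,\phi\big(b_{U\setminus i}(X_i)\big)\le\frac{700d+\mathbb E_{T\subset U}I_T}k.\tag7$$

**Two martingales.** Let $\sigma$ be a uniform permutation of $[N]$, independent of the data, and let $U_m=\{\sigma(1),\dots,\sigma(m)\}$. For $2k<m\le3k$, put
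$$\omega_m=w_{\sigma(m)}(X_{\sigma(m)})\,\phi\big(b_{U_{m-1}}(X_{\sigma(m)})\big)\in[0,1].$$
Given the first $m-1$ indices and their observations, the conditional mean of $\omega_m$ is
$$A_m=\frac1{N-m+1}\sum_{i\notin U_{m-1}}\int w_i\,\phi(b_{U_{m-1}})\,dP_i .$$
Given all the data and $(\sigma(l))_{l>m}$, its conditional mean $B_m$ is the left side of (7) with $U=U_m$.

The sequence $(\omega_m)$ is adapted to the first filtration as $m$ increases, and to the second as $m$ decreases. On $[0,1]$ we have $e^{-z}\le1-z/2$ and $e^z\le1+2z$. Successive conditioning gives
$$\mathbb E\,e^{\sum_m(A_m/2-\omega_m)}\le1,\qquad\mathbb E\,e^{\sum_m(\omega_m-2B_m)}\le1 .$$
By Cauchy–Schwarz, and then Jensen's inequality in $\sigma$,
$$\mathbb E\exp\sum_m\big(\mathbb E_\sigma A_m/4-\mathbb E_\sigma B_m\big)\le1.$$

By (7), $\sum_m\mathbb E_\sigma B_m\le700d+\bar I$. Next, $\mathbb P(i\notin U_{m-1})=(N-m+1)/N$ and $\mathbb E_\sigma[b_{U_{m-1}}\mid i\notin U_{m-1}]=b_{[N]\setminus i}$. Since $\phi$ is convex,
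$$\mathbb E_\sigma A_m\ge\frac1N\sum_i\int w_i\,\phi(b_{[N]\setminus i})\,dP_i .$$
At most a quarter of the $k$-subsets contain $i$. So wherever $\hat f\ne f$ we have $\frac12\le b_{[N]}\le\frac14+\frac34b_{[N]\setminus i}$, and hence $\phi(b_{[N]\setminus i})\ge\frac1{12}$. Thus $\sum_m\mathbb E_\sigma A_m\ge k\mathcal D/12$. ∎

## 4. Proof of Theorem 3

**Lemma 7.** Let $\xi_1,\dots,\xi_n$ be independent signs with means $\tau_i$. Let $\mathcal A$ be a family of subsets of $[n]$ that contains $\emptyset$ and has VC dimension at most $d$. Put
$$Z=\max_{A\in\mathcal A}\sum_{i\in A}(\tau_i-\xi_i),\qquad S=\max_{A\in\mathcal A}\sum_{i\in A}(\tau_i-2\xi_i).$$

(i) For $s>0$, $\ \log\mathbb Ee^{sZ}\le C(d+ns^2)$.

(ii) There is a universal $c_0\le\frac12$ such that, if $a>0$ and all $\tau_i\ge\tanh a$, then
$$\log\mathbb Ee^{c_0aS}\le Cd\,\ell,\qquad\text{where }\ \ell=\log\big(e+n(a\wedge1)^2/d\big).$$

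*Proof.* The process defining $Z$ has sub-Gaussian increments for the metric $|A\triangle A'|^{1/2}$. By Haussler [16], the covering number of any subfamily of $\mathcal A$ at radius $\delta\le\sqrt n$ is at most $(Cn/\delta^2)^d$.

Dudley's tail bound [17, Theorem 8.1.6] says that, with probability at least $1-2e^{-z}$, the oscillation of such a process is at most $C$ times the entropy integral plus $C\sqrt z$ times the diameter. So for each $m>0$, with that probability,
$$\max_{A\in\mathcal A,\,|A|\le m}\sum_{i\in A}(\tau_i-\xi_i)\le C\sqrt{m\big(d\log(e+n/m)+z\big)}.\tag8$$
Taking $m=n$ gives $sZ\le Cns^2+(d+z)/2$. Integrating this tail proves (i).

For (ii), first let $a\le2$, so that $h:=\tanh a\in[a/3,\,a\wedge1]$. Apply (8) with $m_l=2^ld/h^2$ and with $z+l$ in place of $z$, for all $l\ge0$. With probability at least $1-4e^{-z}$, for all $l$,
$$2\max_{|A|\le m_l}\sum_{i\in A}(\tau_i-\xi_i)\le\frac{hm_l}4+\frac{C_1(d\ell+z+l)}h .$$
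Every $A$ satisfies $m_l/2-m_0\le|A|\le m_l$ for some $l$, and $\sum_{i\in A}\tau_i\ge h|A|$. Hence
$$hS\le\sup_{l\ge0}\big\{C_1(d\ell+z+l)+d-2^ld/4\big\}\le C_2(d\ell+z).$$
Integrating this tail proves (ii) for $a\le2$.

If $a>2$, then $\mathbb P(\xi_i=-1)\le e^{-2a}$, so
$$\mathbb Ee^{a(\tau_i-2\xi_i)/2}\le e^{-a/2}+e^{-2a}e^{3a/2}\le1 .$$
Thus $\mathbb Ee^{aS/2}\le|\mathcal A|\le e^{2d\ell}$, by Sauer's lemma. Since $S\ge0$, this proves (ii). ∎

**Proof of Theorem 3.** Fix $f\in H$ and $s\in(0,1]$. Put $\tau_i=f\eta_i$, $w_i=(\tau_i)_+$ and $\xi_i=Y_if(X_i)$. In sums over the sample, $\tau_i$ and $w_i$ are evaluated at $X_i$. We have
$$\delta:=R(f)-R^*=\frac1N\sum_i\mathbb E(\tau_i)_-,\qquad R(\hat f)-R^*\le\delta+\mathcal D.$$
Let $A_T=\{i\in T:h_T(X_i)\ne f(X_i)\}$. Since $h_T$ is an ERM, $\sum_{A_T}\xi_i\le0$. Hence
$$I_T\le\sum_{i\in A_T}(w_i-2\xi_i).$$

Condition on $X=(X_i)_{i\le N}$. Put $a_j=2^js$ for $j\ge0$, and define
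$$G=\{i:\tau_i\le\tanh s\},\qquad G_j=\{i:\tanh a_j<\tau_i\le\tanh a_{j+1}\}.$$
The remaining indices have $\tau_i=\xi_i=1$ almost surely, so they contribute negative terms. On $G$ we use $w_i-2\xi_i\le2(\tau_i-\xi_i)+2(\tau_i)_-$.

Bound the sum over each group by its maximum over $H$. These maxima are conditionally independent. Apply Lemma 7(i) on $T\cap G$. On $T\cap G_j$, apply Lemma 7(ii) with $a=a_j$, together with Jensen's inequality for the power $s/a_j=2^{-j}$. With $b_j=(a_j\wedge1)^2/d$, we obtain
$$\log\mathbb E[e^{c_0sI_T}\mid X]\le C\Big(d+s\sum_i(\tau_i)_-+s^2|G|+d\sum_j2^{-j}\log(e+b_j|G_j|)\Big).\tag9$$
The right side does not depend on $T$. By convexity, (9) also holds with $\bar I$ in place of $I_T$.

Let $\nu_j=NF(a_{j+1})\ge\mathbb E|G_j|$. By concavity,
$$\log(e+b_j|G_j|)\le\log(e+b_j\nu_j)+\frac{b_j|G_j|}{e+b_j\nu_j}.$$
Moreover $\log(e+b_j\nu_j)\le2+L(a_{j+1})$. So the right side of (9) is at most $C\big(d+Q+d\sum_j2^{-j}L(a_{j+1})\big)$, where
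$$Q=s\sum_i(\tau_i)_-+s^2|G|+\sum_j2^{-j}\frac{d\,b_j|G_j|}{e+b_j\nu_j}.$$
The variable $Q$ is a sum over $i$ of independent variables in $[0,2]$. Since $\mathbb E|G|\le NF(s)+N\delta/\tanh s$,
$$\mathbb EQ\le Ns^2F(s)+3Ns\delta+2d .$$
Also $\mathbb Ee^{Q/2}\le e^{\mathbb EQ}$, so $Q\le2\mathbb EQ+2t$ with probability at least $1-e^{-t}$.

Since $L$ is nondecreasing,
$$\frac{2^{-j}L(a_{j+1})}s=\frac{L(a_{j+1})}{a_j}\le4\int_{a_{j+1}}^{a_{j+2}}\frac{L(u)}{u^2}\,du .$$
Apply Markov's inequality to (9) for $\bar I$, and to Proposition 6. Since $k\ge N/8$, with probability at least $1-3e^{-t}=1-\epsilon$,
$$\mathcal D\le\frac{48}k(\bar I+700d+t)\le C\Big(\delta+sF(s)+\frac{d+t}{Ns}+\frac dN\int_0^\infty\frac{L(u)}{u^2}\,du\Big).$$
Choose the deterministic $f$ and $s$ nearly optimal. ∎

## 5. Lower bounds

### 5.1 A forest

The domain consists of a point $o$ and $d$ disjoint copies of the tree of nonempty finite words over $\mathbb N$. A member of $H_d$ chooses one word, possibly empty, in each tree. It equals $+1$ on the nonempty prefixes of these words and $-1$ elsewhere. A set with one node in each tree is shattered, and two nodes of the same tree never are. So the VC dimension is $d$.

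A *forest model* has parameters $(M_j,m_j,s_j)_{j\le J}$, with $M_j\ge16$.

- In each tree, every word in $[M_1]\times\dots\times[M_j]$ has mass $m_j$.
- The remaining mass is at $o$, with label $-1$.
- The Bayes rule $f$ is given by $d$ independent uniform words in $[M_1]\times\dots\times[M_J]$.
- At depth $j$, $\eta=f\tanh s_j$.

**Lemma 8.** Assume one of the following.

(a) $s_j\le1$ and $Nm_js_j^2\le\frac1{24}\log M_j$ for all $j$.

(b) $J=1$ and $Nm_1s_1\le\frac18\log M_1$.

(c) $J=1$, $s_1=\infty$ and $NM_1m_1\le\frac14$.

Then for every learner there is an $f$ under which, with probability at least $1/3$, the excess risk is at least $\frac d4\sum_jm_j\tanh s_j$.

*Proof.* Fix a tree and a depth $j$. Reveal the words of the other trees and the first $j-1$ letters of this tree's word. We show that no rule guesses the $j$th letter with probability above $1/2$. Let $\mathbb Q$ be the law of the sample when this word is cut to its first $j-1$ letters.

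(a) Let $\mathbb P_a$ be the law of the sample given that the $j$th letter is $a$, averaged over the later letters. The $\chi^2$ divergence between the two label laws at depth $i$ is $\chi_i=4\sinh^2s_i\le6s_i^2$.

Take two continuations that agree exactly up to depth $l$. The $\mathbb Q$-mean of the product of their likelihood ratios is
$$\Big(1+\sum_{i=j}^lm_i\chi_i\Big)^N\le\prod_{i=j}^lM_i^{1/4}.$$
Two independent continuations agree up to depth $l$ with probability $\prod_{i=j+1}^lM_i^{-1}$. Therefore
$$\mathbb E_{\mathbb Q}\Big(\frac{d\mathbb P_a}{d\mathbb Q}\Big)^2\le M_j^{1/4}\sum_{l\ge j}\prod_{i=j+1}^lM_i^{-3/4}\le2M_j^{1/4}.$$
By Cauchy–Schwarz, a guess $\hat a$ succeeds with probability at most
$$\frac1{M_j}\sum_a\sqrt{2M_j^{1/4}\,\mathbb Q(\hat a=a)}\le\sqrt{2M_j^{-3/4}}\le\tfrac12 .$$

(b) Here $\mathrm{KL}(\mathbb P_a,\mathbb Q)=2Nm_1s_1\tanh s_1\le\frac14\log M_1$. Fano's inequality bounds the success probability by $\frac14+\log2/\log M_1\le\frac12$.

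(c) The sample meets the tree with probability at most $\frac14$. So the success probability is at most $\frac14+\frac1{16}$.

A classifier that agrees with $f$ at all depth-$j$ nodes of positive mass in a tree identifies that tree's $j$th letter. So for each tree and depth, the learner errs there with probability at least $1/2$, at a cost of at least $m_j\tanh s_j$. The sum of these minimal costs lies in $[0,B]$, where $B=d\sum_jm_j\tanh s_j$, and has mean at least $B/2$. It is therefore at least $B/4$ with probability at least $1/3$. ∎

### 5.2 Proof of Theorem 4

Put $n=N/d$. We prove three lower bounds, each valid with probability at least $\epsilon$, and use the largest.

**Step 1: the term $\Psi_0$.** Let $D=\max(d,t)$, and let $s\le1$ satisfy $p:=D/(Ns^2)\le1$. We claim two lower bounds:

- one of order $D/(Ns)$, using laws whose noisy points have $|\eta|=\tanh s$ and total mass at most $p$;
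- one of order $D/N$, using noiseless laws.

If $D=d$, use Lemma 8 with $J=1$ and $M_1=16$. Take $m_1=1/(16Ns^2)$ in case (a), and $m_1=1/(64N)$ in case (c).

If $D=t$, put mass $p/4$ on one node of depth one, with $\eta=\pm\tanh s$, and the rest on $o$. The two sample laws have divergence $\mathrm{KL}\le t/2$. By the Bretagnolle–Huber inequality, under one of them the learner chooses the wrong sign with probability at least $\frac14e^{-\mathrm{KL}}$. This is at least $3e^{-t}=\epsilon$, because $e^t\ge144$. In the noiseless case give the node mass $t/(4N)$. The error probability is then at least $\frac12(1-\frac t{4N})^N\ge\frac12e^{-t/2}\ge\epsilon$. This proves the claim.

Now let $s_*=\sup\{s\le1:Ns^2F(s)\le D\}>0$. Letting $s\uparrow s_*$ shows that $\Psi_0\le3D/(Ns_*)$. If $s_*\le\frac12$, take $s=2s_*$. Then $p<F(s)$, so the noisy laws above have profile $F$. If $s_*>\frac12$, use the noiseless laws. In both cases the lower bound is $\gtrsim\Psi_0$.

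**Step 2: the integral over $(0,1]$.** Let $u$ range over $\{1,\frac12,\frac14,\dots\}$. Only finitely many of these have $L(u)>0$, and
$$\int_0^1\frac{L(v)}{v^2}\,dv\le\sum_u\frac{L(u)}u .$$
If the sum is nonzero, let $u_0$ be the smallest $u$ with $L(u)>0$. Then $nu_0^2F(u_0)>1$. Treating $s\ge u_0$ and $s\le u_0$ separately gives $\Psi_0\ge1/(nu_0)$. So the terms with $L(u)<12$ contribute at most $24/u_0\le24n\Psi_0$.

Let $s_1$ be the smallest $u$ with $L(u)\ge12$. Let $s_{j+1}$ be the smallest $u$ with $L(u)\ge2L(s_j)$, for as long as one exists. Write $L_j=L(s_j)$. Grouping the remaining terms by the last $s_j\le u$ gives
$$\frac1n\int_0^1\frac{L(v)}{v^2}\,dv\le24\Psi_0+\frac4n\sum_j\frac{L_j}{s_j}.\tag{10}$$
If the last sum is nonempty, use the forest model with
$$M_j=\lfloor e^{L_j/4}\rfloor,\qquad m_j=\frac{\log M_j}{24Ns_j^2}.$$
We have $M_j\ge16$, $\ L_j/5\le\log M_j\le e^{L_j/4}$, and $\prod_{i\le j}M_i\le e^{L_j/2}$. Since $ns_j^2F(s_j)=e^{L_j}$, the total mass at depth $j$ is
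$$d\,m_j\prod_{i\le j}M_i\le F(s_j)e^{-L_j/4}\le2^{-j}F(s_j).$$
So the model is well defined and has profile $F$. Lemma 8(a) gives a lower bound $\gtrsim\frac1n\sum_jL_j/s_j$.

**Step 3: the range $u\ge1$.** Let $u\ge1$ be real. If $L(u)<12$, then $L(u)/(nu)\le12\Psi_0$. Otherwise use Lemma 8(b) with
$$s_1=u,\qquad M_1=\lfloor e^{L(u)/4}\rfloor,\qquad m_1=\frac{\log M_1}{8Nu}.$$
The noisy mass is $dM_1m_1\le e^{L(u)/2}/n\le F(u)$, and the lower bound is $\gtrsim L(u)/(nu)$.

**Conclusion.** Put $\Sigma=\sup_{u\ge1}L(u)/u$. The three steps and (10) give a lower bound of order
$$\Psi_0+\frac1n\Big(\int_0^1\frac{L(u)}{u^2}\,du+\Sigma\Big).$$
It remains to compare $\int_1^\infty L(u)u^{-2}du$ with $\Sigma$.

For any profile, $L(u)\le\min(\Sigma u,\log n)$ on $[1,\infty)$. Splitting at $u=\log(en)$ bounds the integral by $\Sigma\log\log(en)+1$. Since $\Psi_0\ge1/n$, this proves the statement for arbitrary profiles.

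Now let $F$ be regular. Let $j_0\ge0$ be the first integer with $nF(2^{j_0})\ge1$; if there is none, the integral vanishes. From $j_0$ on, the sequence $L(2^j)$ is nonnegative, nondecreasing and concave. Hence $L(2^{j_0+i})\le(i+1)L(2^{j_0+1})$, and
$$\int_1^\infty\frac{L(u)}{u^2}\,du\le\sum_{j\ge j_0}2^{-j}L(2^j)\le4\cdot2^{-j_0}L(2^{j_0+1})\le8\Sigma .\qquad∎$$

### 5.3 Optimality of Corollary 2

Lower bounds of this type are classical (see [3]). We derive the version we need from Step 1.

Let $d\ge1$ be an integer, $\epsilon\le1/48$ and $D=\max(d,t)$. Suppose that
$$u=c^{-\frac1{2\kappa-1}}(D/N)^{\frac\kappa{2\kappa-1}}\quad\text{lies in}\quad\big[2D/N,\sqrt{D/N}\big].$$
Take $s=2D/(Nu)\le1$ in Step 1, so that $p=Nu^2/(4D)\le1$. Let $\Theta$ be the set of at most $16^d$ Bayes rules of that construction, with the uniform prior. Then
$$\beta\pi_\beta(\mathcal E)\le-\log\pi(e^{-\beta\mathcal E})\le\log|\Theta|\le3d .$$
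Also $\mathcal E=\tanh(s)\,V(\cdot,\theta^*)$, $\ V\le p$, and $cp^{\kappa-1}\le s/2\le\tanh s$. So (M) holds. By Step 1, every estimator has excess risk $\gtrsim D/(Ns)=u/2$ with probability at least $\epsilon$, under one of these laws.

## 6. Massart and Tsybakov noise

**Proof of Corollary 5.** The noise assumption is exactly the regular profile $F=\mathbf 1_{[s_0,\infty)}$, with $s_0=\frac12\log\frac{1-q}q$. For $q=0$ we take $F=0$, and the last term of the rate is zero. We have $s_0\wedge1\asymp h$ and $s_0\asymp h\log(1/q)$. When $Nh^2\ge d+t$, direct computation gives
$$\Psi_0\asymp\frac{d+t}{Nh},\qquad\int_0^\infty\frac{L(u)}{u^2}\,du=\frac{\log(Nh^2/d)+O(1)}{s_0}.$$
Apply Theorems 3 and 4. ∎

**Tsybakov noise.** Let $F(u)=\min\{1,(\tanh(u)/h)^\gamma\}$, with $0<h\le1$, $\gamma>0$ and $N\ge d+t$. This profile is regular, because $\tanh(2u)/\tanh u$ is decreasing.

With $u_0=(h^\gamma d/N)^{1/(2+\gamma)}$, we have $L(u)\le(2+\gamma)\log_+(u/u_0)$. So the integral in $\Psi$ is at most $(2+\gamma)/u_0$. Taking $s=(h^\gamma(d+t)/N)^{1/(2+\gamma)}$ in $\Psi_0$ gives
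$$\Psi\le C\,h^{-\frac\gamma{2+\gamma}}\Big(\frac{(1+\gamma)d+t}N\Big)^{\frac{1+\gamma}{2+\gamma}}.$$
With $\gamma=\alpha/(1-\alpha)$ this is the optimal rate of [11], including its factor $1/(1-\alpha)$. Theorem 3 extends it to non-identically distributed data.
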